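\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Order parameters with optimal guaranteed strength from the mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how much order is forced by a given amount of
mutual information. For a block of Hilbert-space dimension $d$, we show that
the mutual information $I$ with another block and the largest connected
correlation $c$ satisfy $I\le 2\ln(1+7dc)+\frac c4\ln(1+1/c)$. At long
distance in a translation-invariant state, the bound improves to
$\ln(1+16dQ)+\frac Q4\ln(1+1/Q)$, where $Q$ is the long-range order of a
single block operator. Both bounds are optimal up to an absolute factor for
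all dimensions and strengths, and their leading coefficients are exact. The
order operators are constructed explicitly from the reduced density matrices.
We also give a bound that involves the entanglement spectrum instead of $d$,
and a version for finite systems without symmetry.
\end{abstract}

\maketitle

\section{Introduction}

An ordered phase is recognized by a local operator whose correlations survive
at long distance. In a new model this operator is often unknown, while the
mutual information $I$ between two blocks can be computed without it. Gu, Yu,
and Lin \cite{GYL} showed that $I>0$ exactly when some connected correlation
is nonzero, and proposed to build the order parameter from the spectra of the
reduced density matrices. Other constructions compare degenerate ground states
\cite{FMO}, decompose the correlation density matrix \cite{CH}, or learn the
dominant fluctuation from measurements \cite{Paul}.

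However, these works do not say how strong the order must be when $I$ is
given. Let $c$ be the largest connected correlation between Hermitian
operators of norm at most one on the two blocks. Wolf, Verstraete, Hastings,
and Cirac \cite{WVHC} proved $I\ge c^2/2$. To find an order parameter one
needs the converse, which cannot involve $c$ alone because of data hiding
\cite{HLSW,Hastings}. The best converse known to us passes through the trace
distance to the product of the marginals. For a block of dimension $d$, the
bound on this distance was reduced from order $d^2c$ \cite{BH} to order $dc$
\cite{CLP}, and the sharp inequality of Li and Shi \cite{LS} shows that it is
at most $dc$. The tight continuity bound for the conditional entropy
\cite{BLT} then gives
\begin{equation}
I\le dc\ln(d^2-1)+h(dc)\qquad (dc\le 1-d^{-2}),
\label{old}
\end{equation}
with $h$ the binary entropy. All logarithms in this paper are natural.

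Although both ingredients of Eq.~(\ref{old}) are sharp, their combination is
not. Put
\[
f(c)=\frac c4\ln\Big(1+\frac1c\Big),\qquad f(0)=0,
\]
an increasing function bounded by $1/4$. We will prove
\begin{equation}
I\le 2\ln(1+7dc)+f(c),\qquad I_\infty\le\ln(1+16dQ)+f(Q).
\label{main}
\end{equation}
The first inequality holds for any state. The second holds for any
translation-invariant state, with $I_\infty$ the mutual information at long
distance and $Q$ the largest long-range order of one block operator. In
particular,
\begin{equation}
c\ge\frac{0.9\,e^{I/2}-1}{7d},\qquad Q\ge\frac{0.84\,e^{I_\infty}-1}{16d}.
\label{inverse}
\end{equation}
The guaranteed strength thus grows exponentially with the mutual information,
whereas Eq.~(\ref{old}) never certifies a correlation above $1/d$. For
instance, $I_\infty\ge\ln d$ forces $Q\ge0.02$ however large the block is.
Equation (\ref{main}) also gains a factor $\ln d$ over Eq.~(\ref{old}) at
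fixed $I$, and a factor $4d$ as $c\to0$. Matching examples show that only
numerical constants are left to improve.

The remaining sections proceed as follows. In Sec.~II, we bound the mutual
information of two blocks by their correlations. In Sec.~III, we construct the
order operator and prove that it has long-range order. Three applications in
that section establish optimality. Section IV is a summary.

\section{Amount of mutual information and strength of correlation}

Consider two disjoint finite blocks $A$ and $B$ of a spin system, with joint
density matrix $\rho$. Block $A$ has dimension $d$, and the dimension of $B$
is arbitrary. Define
\[
\sigma=\rho_A\otimes\rho_B,\qquad \Delta=\rho-\sigma,\qquad
I=S(\sigma)-S(\rho)=D(\rho\|\sigma),
\]
where $D(\rho\|\tau)=\tr\rho(\ln\rho-\ln\tau)$. Both partial traces of
$\Delta$ vanish. By an \emph{observable} we mean a Hermitian operator of norm
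at most one. Then $c\le1$ is the maximum of
$\langle X;Y\rangle=\tr[(X\otimes Y)\Delta]$ over observables. For Hermitian
$X$ on $A$ we write $\Delta(X)=\tr_A[(X\otimes1)\Delta]$. The observable on
$B$ most correlated with $X$ is $\sgn\Delta(X)$, and the correlation equals
$\|\Delta(X)\|_1$.

We probe $A$ with two kinds of operators. Let
$\rho_A=\sum_ap_a|a\rangle\langle a|$, let $\{e_\mu\}$ be a Hermitian operator
basis with $\tr e_\mu e_\nu=\delta_{\mu\nu}$, and let $g_\mu$ be independent
standard real Gaussians, whose average is denoted by $\E$. The probes are
\begin{equation}
X_t=\sum_{p_a>t}|a\rangle\langle a|-\sum_{p_a\le t}|a\rangle\langle a|,
\qquad G=\sum_\mu g_\mu e_\mu ,
\label{probes}
\end{equation}
and their correlations with $B$ are measured by
\[
b(t)=\|\Delta(X_t)\|_1,\qquad \kappa=\E\|\Delta(G)\|_1 .
\]
The matrix $G$ has the law of $[(1+i)W+(1-i)W^T]/2$, with $W$ a real standard
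Gaussian matrix. It is known that $\E\|W\|\le2\sqrt d$ \cite{DS}, and
$\Var\|W\|\le1$ by the Gaussian Poincar\'e inequality. Hence
$\E\|G\|^2\le8d+2\le9d$ for $d\ge2$, and the last bound is obvious for $d=1$.
Therefore
\begin{equation}
b(t)\le c,\qquad \kappa\le3\sqrt d\,c .
\label{bk}
\end{equation}

We need two lemmas. The first is a form of the noncommutative Khintchine
inequality \cite{LPP}, which is also the tool behind Ref.~\cite{LS}. We
include the truncation proof of Haagerup and Musat \cite{HM}.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\Delta$ be any Hermitian
operator on $AB$, and put $x=\sqrt{3d}\,\kappa$. There is a state $\psi$ on
$B$ such that $\chi=(1/d)\otimes\psi$ satisfies}
\begin{equation}
|\tr Z\Delta|\le x\,(\tr Z^2\chi)^{1/2}\qquad\text{for all Hermitian }Z .
\label{khin}
\end{equation}

\noindent\textit{Proof.} Expand $Z=\sum_\mu e_\mu\otimes z_\mu$. Then
$\tr_AZ^2=\sum z_\mu^2$ and
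$\tr Z\Delta=\sum\tr z_\mu\Delta(e_\mu)=\E\tr z\Delta(G)$, where
$z=\sum g_\mu z_\mu$. Let $\beta$ be the maximum of $\tr Z\Delta$ subject to
$\sum z_\mu^2\le1$, and take a maximizer. By Wick's rule,
\[
\E z^4=\Big(\sum z_\mu^2\Big)^2+\sum z_\mu z_\nu^2z_\mu
+\sum z_\mu z_\nu z_\mu z_\nu\le3 .
\]
Here the third sum is at most the second, because
$\sum[z_\mu,z_\nu]^\dagger[z_\mu,z_\nu]\ge0$.

Clip the spectrum of $z$ at $\pm\lambda$, with $\lambda=\sqrt3/2$, and call
the remainder $r$. Since $(|u|-\lambda)_+\le u^2/(4\lambda)$, we have
$\E r^2\le1/4$. The operators $r_\mu=\E g_\mu r$ obey
$\sum r_\mu^2\le\E r^2$, as follows from $\E(r-\sum g_\mu r_\mu)^2\ge0$. Thus
\[
\beta=\E\tr(z-r)\Delta(G)+\sum\tr r_\mu\Delta(e_\mu)\le\lambda\kappa+\beta/2,
\]
so $\beta\le\sqrt3\kappa$. For every Hermitian $Z$ it follows that
\[
\min_\psi\,[\,2\tr Z\Delta-\tr Z^2(1\otimes\psi)\,]
=2\tr Z\Delta-\|\tr_AZ^2\|\le3\kappa^2 .
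\]
The bracket is concave in $Z$ and affine in $\psi$, and the set of states is
compact and convex. By the minimax theorem, one $\psi$ works for all $Z$.
Optimizing over real multiples of $Z$ gives Eq.~(\ref{khin}). $\square$

\medskip
Next let $E_\gamma(\rho\|\tau)=\tr(\rho-\gamma\tau)_+$, which is the maximum
of $\tr P(\rho-\gamma\tau)$ over projectors $P$. For two states, Frenkel's
formula \cite{Frenkel,HT} reads
\begin{equation}
D(\rho\|\tau)=\int_1^\infty\Big[\frac{E_\gamma(\rho\|\tau)}{\gamma}
+\frac{E_\gamma(\tau\|\rho)}{\gamma^2}\Big]d\gamma .
\label{frenkel}
\end{equation}

\noindent\textbf{Lemma 2.} \emph{For a state $\rho$ and any $\tau>0$, not
necessarily normalized,}
\[
D(\rho\|\tau)\le E_1(\rho\|\tau)
+\int_1^\infty E_\gamma(\rho\|\tau)\,\frac{d\gamma}\gamma .
\]

\noindent\textit{Proof.} Write $E_\gamma=E_\gamma(\rho\|\tau)$. For normalized
$\tau$, substitute $\gamma\to1/\gamma$ in the second term of
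Eq.~(\ref{frenkel}) and use $\tr(\gamma\tau-\rho)_+=E_\gamma-1+\gamma$. This
gives
$D(\rho\|\tau)=1+\int_0^\infty(E_\gamma-\mathbf 1_{\gamma<1})\,d\gamma/\gamma$.
Both sides decrease by $\ln\lambda$ under $\tau\to\lambda\tau$, so the
identity holds for every $\tau>0$. For $\gamma<1$, convexity gives
$E_\gamma\le1-\gamma+\gamma E_1$, and the claim follows. $\square$

\medskip
We now come to the central estimate. The idea is to compare both $\rho$ and
$\sigma$ with a sum of two product operators. The first summand dominates
$\sigma$, and the second controls $\Delta$. The error caused by using a sum
instead of a product turns out to be an ordinary correlation function of the
probes $X_t$.

\medskip\noindent\textbf{Proposition.} \emph{For every $\eta>0$,}
\begin{equation}
I\le\ln\big(1+3\sqrt d\,\kappa+5d\kappa^2+2d\eta\big)
+\frac14\int_0^1\frac{b(t)}{t+\eta}\,dt .
\label{master}
\end{equation}

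\noindent\textit{Proof.} We may restrict $B$ to the support of $\rho_B$. We
may also assume $\kappa>0$, since otherwise $\Delta=0$. With $x$ and $\chi$
from Lemma 1, define
\[
s=x+x^2,\qquad \tau=(\rho_A+\eta)\otimes\rho_B+s\chi>0 .
\]
From $I=S(\sigma)-S(\rho)$ we obtain
\begin{equation}
I=D(\rho\|\tau)-D(\sigma\|\tau)+\tr\Delta\ln\tau .
\label{split}
\end{equation}
We estimate the three terms in turn.

i) For $\gamma\ge1$ we have $\rho-\gamma\tau\le\Delta-\gamma s\chi$. Applying
Lemma 1 to projectors,
\[
E_\gamma(\rho\|\tau)\le\max_{y\ge0}\,(xy-\gamma sy^2)=\frac{x^2}{4\gamma s}.
\]
Lemma 2 now gives $D(\rho\|\tau)\le x^2/(2s)=u/2$, where $u=x/(1+x)<1$.

ii) The relative entropy of two states is non-negative, so
$-D(\sigma\|\tau)\le\ln\tr\tau=\ln(1+s+d\eta)$. Since $e^{u/2}\le1+2u/3$ and
$u(1+s)\le s$, the first two terms of Eq.~(\ref{split}) add up to at most
$\ln[1+\frac53(s+d\eta)]$. This does not exceed the logarithm in
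Eq.~(\ref{master}).

iii) Put $T(t)=(t+\eta)\rho_B+(s/d)\psi$ and $L(t)=\ln T(t)$. Then
$\ln\tau=\sum_a|a\rangle\langle a|\otimes L(p_a)$. The derivative of the
matrix logarithm gives
\[
(t+\eta)L'(t)=\int_0^\infty(T+y)^{-1}\,(t+\eta)\rho_B\,(T+y)^{-1}\,dy .
\]
Because $0\le(t+\eta)\rho_B\le T$, this operator lies between $0$ and $1$. We
write it as $(1+Y_t)/2$, with $Y_t$ an observable. Consequently
\[
\ln\tau=1\otimes L(0)+\frac14\int_0^1(1+X_t)\otimes(1+Y_t)\,\frac{dt}{t+\eta}.
\]
Only $X_t\otimes Y_t$ survives in the trace with $\Delta$, and
$\langle X_t;Y_t\rangle\le b(t)$. $\square$

\medskip\noindent\textbf{Theorem 1.} \emph{Every state of two blocks satisfies
$I\le2\ln(1+7dc)+f(c)$.}

\smallskip\noindent\textit{Proof.} If $c=0$, then $I=0$. Otherwise insert
Eq.~(\ref{bk}) and $\eta=c$ into Eq.~(\ref{master}). The argument of the
logarithm is at most $1+11dc+45d^2c^2\le(1+7dc)^2$, and the second term is at
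most $f(c)$. $\square$

\medskip
For a large block, most eigenvalues of $\rho_A$ may be tiny. At the price of a
constant factor, the dimension can then be replaced by the entanglement
spectrum. We write $\lesssim$ for an inequality up to an absolute constant.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $m=\sum_ap_a\ln(1+c/p_a)$,
summed over the nonzero eigenvalues of $\rho_A$. Then $I\lesssim m+f(c)$.}

\smallskip\noindent\textit{Proof.} We may assume $\rho_A>0$ and $c>0$. Let
$\Pi$ be a spectral projector of $\rho_A$ of rank $n$, and put
$w=\tr\Pi^\perp\rho_A$. Lemma 1 and Eq.~(\ref{bk}), applied to $\Pi\Delta\Pi$,
give $\|\Pi\Delta\Pi\|_1\le6nc$. For $\gamma=1+\epsilon$ with
$0<\epsilon\le1$, the Cauchy--Schwarz inequality gives
\[
\rho\le\gamma\,\Pi\rho\Pi+\frac\gamma\epsilon\,\Pi^\perp\rho\Pi^\perp,\qquad
\Pi\rho\Pi\le\gamma\rho+\frac\gamma\epsilon\,\Pi^\perp\rho\Pi^\perp .
\]
As $\Pi$ commutes with $\sigma$, both $E_\gamma(\rho\|\sigma)$ and
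$E_\gamma(\sigma\|\rho)$ are $\lesssim nc+w/\epsilon$. If $\Pi$ keeps the
eigenvalues $p_a\ge\epsilon c$, this equals $\sum_a\min(c,p_a/\epsilon)$. Its
integral over $0<\epsilon\le1$ and its value at $\epsilon=1$ are both
$\lesssim m$.

Now let $\Pi_0$ keep the eigenvalues $p_a\ge c$, and put
$\rho'=\Pi_0\rho\Pi_0+\Pi_0^\perp\rho\Pi_0^\perp$. This state has the same
marginals as $\rho$, and $\rho\le2\rho'$. For $\gamma\ge2$ we therefore have
$E_\gamma(\rho\|\sigma)\le2E_{\gamma/2}(\rho'\|\sigma)$, and also
$E_\gamma(\sigma\|\rho)\le E_2(\sigma\|\rho)$. Equation (\ref{frenkel}) yields
$I\lesssim m+I(\rho')$.

To bound $I(\rho')$, let $\Pi_\ell$ keep the eigenvalues in
$[2^{-\ell}c,2^{1-\ell}c)$ for $\ell\ge1$. For all $\ell\ge0$, let $n_\ell$ be
the rank of $\Pi_\ell$ and write $\Pi_\ell\rho\Pi_\ell=w_\ell\rho_\ell$ with
$\rho_\ell$ normalized, omitting empty ranges. The definition of $m$ implies
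$n_0c+\sum\ell w_\ell\lesssim m$. Comparison with the distribution $2^{-\ell}$
gives
\[
H:=\sum_{\ell\ge1}w_\ell\ln\frac{1-w_0}{w_\ell}
\le\ln2\sum\ell w_\ell\lesssim m .
\]
Dephasing raises the entropy by at most the entropy of the outcomes. Applying
this to the part of $\rho'$ on $\Pi_0^\perp$, and using the chain rule, we
find
\[
I(\rho')\le H+I(\ell:B)+\sum_\ell w_\ell I(\rho_\ell),
\]
where $I(\ell:B)$ refers to the measured label. It exceeds the information
between $B$ and the bit $\mathbf 1_{\ell=0}$ by at most $H$. The latter
information is $\lesssim f(c)$ by Theorem 1 with $d=2$.

Finally, the $B$ marginal of $\rho_\ell$ is $\rho_B+\Delta(\Pi_\ell)/w_\ell$,
so all correlations in $\rho_\ell$ are at most $2c/w_\ell$. By Theorem 1,
\[
w_\ell I(\rho_\ell)\le2w_\ell\ln(1+14n_\ell c/w_\ell)+w_\ell f(2c/w_\ell).
\]
For $\ell=0$ this is at most $28n_0c+2f(c)$. For $\ell\ge1$ it is
$\lesssim\ell w_\ell$, since $n_\ell c/w_\ell\le2^\ell$. Summing over $\ell$
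completes the proof. $\square$

\medskip
For example, $\ln(1+y)\le\sqrt y$ turns Theorem 2 into
$c\gtrsim I^2e^{-S_{1/2}}$, where $S_{1/2}=2\ln\tr\sqrt{\rho_A}$. If this
R\'enyi entropy obeys an area law, the loss is exponential only in the boundary
of the block.

\section{Order operator and its guaranteed strength}

In this section we show that the probes and their partners have long-range
order. The partners are
\begin{equation}
O_t=\sgn\Delta(X_t),\qquad
O_G=\sgn\Delta(G)=\sgn\sum_\mu g_\mu s_\mu\tilde e_\mu .
\label{ops}
\end{equation}
In the last form, the basis is taken from the singular value decomposition
$\Delta=\sum_\mu s_\mu e_\mu\otimes\tilde e_\mu$ used in Ref.~\cite{CH}. Thus
$O_G$ combines the whole singular spectrum with random weights and then takes
the sign, in the spirit of randomized rounding \cite{NRV}.

\textit{Translation-invariant systems:} Consider a translation-invariant state
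on an infinite hypercubic lattice of any dimension. Let $I_r$ be the mutual
information between $A$ and a disjoint translate $A+r$. We define $I_\infty$
as the supremum of the numbers $I_0$ such that $I_r\ge I_0$ on a set of $r$
with positive upper density in large centered cubes. If $I_r$ converges, this
is its limit. The definition also covers periodic and incommensurate
oscillations.

For Hermitian $X,Y$ on $A$, let $C_r(X,Y)$ be the connected correlation of $X$
with the translate of $Y$ by $r$. The structure factor of $O$ is the positive
measure $\mu_O$ in $C_r(O,O)=\int e^{ik\cdot r}d\mu_O(k)$. Its atoms are the
Bragg peaks, and their positions are the modes of the order parameter. We
measure long-range order by their total weight,
\[
\Gamma(O)=\sum_k\mu_O(\{k\}),\qquad Q=\max_{\|O\|\le1}\Gamma(O).
\]
The proof below shows that $C_r(O,O)$ returns arbitrarily close to $\Gamma(O)$
on a set of distances of positive density.

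\medskip\noindent\textbf{Theorem 3.} \emph{Every translation-invariant state
satisfies}
\[
Q^2/2\le I_\infty\le\ln(1+16dQ)+f(Q).
\]
\emph{The upper bound remains true if $Q$ is replaced by}
\[
q=\sup_{r,t}\max\Big\{\Gamma(X_t),\ \Gamma(O_t),\
\frac{\E\Gamma(G)}{9d},\ \E\Gamma(O_G)\Big\}\le Q,
\]
\emph{where $O_t$ and $O_G$ are computed for $B=A+r$ and translated back to
$A$.}

\smallskip
Since $\E\|G\|^2\le9d$, the third entry is at most a weighted average of
$\Gamma(G/\|G\|)$. Hence $q\le Q$, and the guarantee is met on average over
the random weights, with no optimization over operators.

\smallskip\noindent\textit{Proof.} In the Gelfand--Naimark--Segal
representation, with invariant vector $\Omega$ and translations $U_r$, put
$v_X=(X-\langle X\rangle)\Omega$. Then $C_r(X,Y)=\langle v_X,U_rv_Y\rangle$.
Let $P$ project onto the closed span of the joint eigenvectors of the $U_r$, so
that $\Gamma(X)=\|Pv_X\|^2$.

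By Wiener's theorem, the Fourier coefficients of a measure without atoms tend
to zero along a set of density one. We apply it to the finitely many pairs of
basis operators. This gives a set $R$ of density one along which
\begin{equation}
C_r(X,Y)=\langle Pv_X,U_rPv_Y\rangle+o(1)\,\|X\|_2\|Y\|_2 ,
\label{wiener}
\end{equation}
uniformly in $X$ and $Y$.

For any $\delta>0$, the conditions $\|(U_r-1)Pv_{e_\mu}\|<\delta$ hold
simultaneously on a set of positive lower density. Indeed, it suffices that
finitely many phases $e^{ik\cdot r}$ be close to one. On the intersection of
this set with $R$, Eq.~(\ref{wiener}) gives
$C_r(X,X)=\Gamma(X)+O(\delta)+o(1)$. Together with $I_r\ge C_r(O,O)^2/2$
\cite{WVHC}, this proves the lower bound.

The same recurrence gives a sum rule. The operator
$\sum_\mu e_\mu\otimes e_\mu$ swaps the two blocks, so its expectation is at
most one. Hence $\sum_\mu C_r(e_\mu,e_\mu)\le1-\tr\rho_A^2$, and therefore
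\begin{equation}
\E\Gamma(G)=\sum_\mu\Gamma(e_\mu)\le1 .
\label{sumrule}
\end{equation}

Now let $r\to\infty$ anywhere in $R$. Equation (\ref{wiener}) and the
Cauchy--Schwarz inequality give $b(t)\le q+o(1)$ and
\[
\kappa=\E\,C_r(G,O_G)\le\big[\E\Gamma(G)\,\E\Gamma(O_G)\big]^{1/2}+o(1)
\le\min\big(3\sqrt d\,q,\sqrt q\big)+o(1).
\]
In Eq.~(\ref{master}) we use the first estimate for the term linear in
$\kappa$, and the second for the quadratic term. Every set of positive upper
density meets $R$ infinitely often, so
\[
I_\infty\le\ln(1+14dq+2d\eta)+\frac q4\ln(1+1/\eta).
\]
Take $\eta=q$, or let $\eta\to0$ if $q=0$. $\square$

\medskip
\textit{Finite systems:} The same gain occurs without any symmetry. Take an
arbitrary state of disjoint blocks $A,B_1,\dots,B_N$, each of dimension $d$.
Let $\bar I$ be the average of $I(A:B_j)$, and let $\Delta_j$ refer to the pair
$AB_j$. A probe $X$ defines the macroscopic order parameter
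\[
M_X=\frac1N\sum_{j=1}^N\sgn\Delta_j(X).
\]
Any spatial modulation is already contained in the dependence on $j$.

\medskip\noindent\textbf{Theorem 4.} \emph{Let
$V=\max\{\E\Var M_G,\ \max_t\Var M_{X_t}\}$ and $v=V+2d/N$. Then}
\[
\bar I\le2\ln\big(1+4\sqrt{dv}\big)+\frac{\sqrt v}4\ln\Big(1+\frac1v\Big).
\]
\emph{In particular, $V\ge(0.88\,e^{\bar I/2}-1)_+^2/(16d)-2d/N$.}

\smallskip\noindent\textit{Proof.} The average of $\|\Delta_j(X)\|_1$ is the
covariance of $X$ and $M_X$. By the Cauchy--Schwarz inequality, the average of
$b_j(t)$ is at most $\sqrt V$.

To treat $G$, we measure the blocks $B_j$ and condition on the outcomes, as in
proofs of de Finetti theorems \cite{BHa}. We use the measurement
$d|\phi\rangle\langle\phi|\,d\phi$, with $d\phi$ the uniform probability
measure, and the estimator of Ref.~\cite{HKP}. For an observable $O$ with
traceless part $\hat O$, put $o(\phi)=(d+1)\langle\phi|\hat O|\phi\rangle$. The
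second and third moments of $d\phi$ give
\[
d\!\int\! o\,|\phi\rangle\langle\phi|\,d\phi=\hat O,\qquad
d\!\int\! o^2|\phi\rangle\langle\phi|\,d\phi
=\frac{d+1}{d+2}\big(\tr\hat O^2+2\hat O^2\big)\le\hat O^2+2d ,
\]
where we used $\hat O^2\le\tr\hat O^2\le d$.

Replace each term of $M_G$ by its estimator. The resulting classical variable
has the same covariance with $G$, and its variance is at most
$\Var M_G+2d/N$. Let $\alpha$ be the state of $A$ conditioned on all outcomes.
Its distribution does not depend on $G$, and
$\sum_\mu(\tr\alpha e_\mu)^2=\tr\alpha^2\le1$. Thus $\E\Var(\tr\alpha G)\le1$.
The Cauchy--Schwarz inequality now shows that the average of $\kappa_j$ is at
most $\sqrt v$.

With $\eta=v$, the logarithm in Eq.~(\ref{master}) is at most
$2\ln(1+\sqrt{5d}\,\kappa_j+\sqrt{2dv})$. Averaging over $j$ and using
concavity proves the first claim, since $\sqrt5+\sqrt2<4$. The second follows
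from $\sqrt v\ln(1+1/v)\le1$. $\square$

\medskip
The construction can be collected into four steps.

i) Compute $\rho_A$ and the operators $\Delta$ for distant pairs of blocks.

ii) From the spectrum of $\rho_A$, form the at most $d-1$ nontrivial diagonal
probes $X_t$ and their partners $O_t$.

iii) Draw Gaussian weights, and form $G/\|G\|$ and $O_G$.

iv) Keep the candidate with the largest long-range order, and read its modes
from the Bragg peaks. In a finite system, use $M_{X_t}$ and $M_G$.

It remains to show that no scheme has a better guarantee. For $d\ge2$ and
$0<c\le1$, let $F(d,c)$ be the supremum of $I$ over states of two blocks of
dimension $d$ with all correlations at most $c$. Let $F_\infty(d,Q)$ be the
analogous supremum of $I_\infty$.

\medskip\noindent\textbf{Theorem 5.} \emph{The right sides of
Eq.~(\ref{main}) equal $F$ and $F_\infty$ up to absolute factors. Moreover,
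with absolute implied constants,}
\begin{align*}
F(d,c)&=2\ln(1+dc)+O(1), & F(d,c)&=f(c)+O(dc),\\
F_\infty(d,Q)&=\ln(1+dQ)+O(1), & F_\infty(d,Q)&=f(Q)+O(dQ).
\end{align*}

The proof consists of the three applications below. In the first two, $A$ is
one site, and the lattice state is obtained by drawing a one-site state
$\alpha$ at random and placing it on every site. All pairs of sites then have
the same density matrix, and
\[
c=Q=\max_{\|O\|\le1}\Var(\tr\alpha O).
\]
Such examples bound $F$ and $F_\infty$ from below at the same time.

\subsection{Application I: Two coexisting phases}

Take a ferromagnet that points down with probability $p$ and up otherwise. Then
$\Delta=p(1-p)\,\sigma^z\otimes\sigma^z$, so $O_G=\pm\sigma^z$ for almost every
draw. The mutual information is $h(p)$, and the order is $4p(1-p)$. For a
prescribed $Q$, the choice $p=Q/4$ gives
\begin{equation}
F_\infty(d,Q)\ge\frac Q4\ln\frac4Q\ge f(Q).
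\label{low1}
\end{equation}
Thus the term $f$ is the contribution of a rare phase, and its coefficient
cannot be lowered.

The dimer state treated in Ref.~\cite{GYL} is similar. With $P_s$ the singlet
projector on two neighboring spins, distant pairs have
$\Delta=\frac14(-1)^r(P_s-\frac14)\otimes(P_s-\frac14)$. Hence
$O_G=\pm(2P_s-1)$, with correlation $\frac9{16}(-1)^r$ and mode $\pi$. No
coefficient has to be fixed by hand.

\subsection{Application II: Order hidden among many phases}

If $n\ge2$ is a power of two, $\mathbb C^n$ has $n+1$ mutually unbiased bases
\cite{WF}. Choose $J\le n$ of them, and let $\alpha$ be uniform over their $Jn$
vectors. The one-site density matrix is $1/n$, and the two-site density matrix
has rank at most $Jn$. Therefore $I_\infty\ge\ln(n/J)$.

Traceless operators that are diagonal in different unbiased bases are
orthogonal. For an observable with traceless part $\hat O$, Bessel's inequality
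gives
\[
\Var(\tr\alpha O)=\frac1{Jn}\sum_\phi\langle\phi|\hat O|\phi\rangle^2
\le\frac{\tr\hat O^2}{Jn}\le\frac1J .
\]
If $dQ\ge4$, take $d/2<n\le d$ and $J=\lceil1/Q\rceil\le2/Q$. Then
\begin{equation}
F_\infty(d,Q)\ge\ln(dQ/4),
\label{low2}
\end{equation}
which is trivially true for $dQ<4$. In the same state, every average of $N$
one-site observables has variance at most $1/J+1/N$. So the scale
$e^{\bar I}/d$ in Theorem 4 is also optimal.

To reach small $dQ$, add one level $|*\rangle$ and replace $\alpha$ by
$(1-w)|*\rangle\langle*|\oplus w\alpha$. The two-site state then differs from
the product of its marginals only where neither site is in $|*\rangle$. Both
$\Delta$ and $I_\infty$ are multiplied by $w^2$. For $d\ge3$, choose a power of
two with $d/2\le n\le d-1$, and put $J=n/2$ and $w^2=\min(1,dQ/4)$. The order
is at most $Q$, and the mutual information is at least $w^2\ln2$. Using
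Eq.~(\ref{low1}) for $d=2$, we obtain for all $d\ge2$
\begin{equation}
F_\infty(d,Q)\ge(\ln2)\min(1,dQ/8).
\label{low3}
\end{equation}

\subsection{Application III: Two-block correlation versus long-range order}

The coefficient $2$ in Theorem 1 comes from entangled states of the kind used
in data hiding and quantum expanders \cite{HLSW,Hastings}. Let $\Phi$ be the
maximally entangled state, let $U_1,\dots,U_n$ be independent Haar unitaries,
and put
\[
\rho=\frac1n\sum_j(U_j\otimes1)\Phi(U_j^\dagger\otimes1).
\]
Both marginals are $1/d$, so $I\ge2\ln d-\ln n$. For fixed observables,
\[
\langle X;Y\rangle=\frac1{nd}\sum_j\tr(U_j^\dagger XU_jY^T)
-\frac{\tr X\tr Y}{d^2}.
\]
This has mean zero. As a function of $(U_1,\dots,U_n)$ it has Lipschitz
constant $\Lambda=2/\sqrt{nd}$ in the Hilbert--Schmidt metric. On a product of
copies of $U(d)$, a $\Lambda$-Lipschitz function exceeds its mean by $t$ with
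probability at most $\exp(-a_0dt^2/\Lambda^2)$, where $a_0>0$ is absolute
\cite{MM}. Here this probability is at most $\exp(-a_0nd^2t^2/4)$.

The observables have a $1/4$-net in operator norm with at most $9^{d^2}$
elements. The largest correlation is at most twice the maximum over pairs from
the net. By the union bound, some choice of unitaries has all correlations at
most $K/\sqrt n$, with $K$ absolute. Taking $n=\lceil K^2/c^2\rceil$ gives
\begin{equation}
F(d,c)\ge2\ln(dc)-\ln(K^2+1).
\label{low4}
\end{equation}

We can now finish the proof of Theorem 5. Equations
(\ref{low1})--(\ref{low3}) hold for both $F$ and $F_\infty$, and their maximum
is at least an absolute multiple of the corresponding right side of
Eq.~(\ref{main}). The additive estimates follow from Eqs.~(\ref{low1}),
(\ref{low2}), and (\ref{low4}), together with Theorems 1 and 3 and
$F,F_\infty\ge0$. $\square$

\medskip
The two laws in Eq.~(\ref{main}) are therefore really different. Two blocks
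can share a mutual information $\ln d$ while all their correlations are
$O(d^{-1/2})$. If the same amount persists at long distance, the sum rule
(\ref{sumrule}) forces long-range order of strength independent of $d$.

\section{Summary}

In summary, we have turned the qualitative link between mutual information and
long-range order into an optimal quantitative one. Beyond a constant amount of
mutual information, the guaranteed correlation of two blocks is of order
$e^{I/2}/d$, and the guaranteed long-range order is of order $e^{I_\infty}/d$.
Equation (\ref{main}) also gives the correct behavior for weak correlations.
The order operators in Eqs.~(\ref{probes}) and (\ref{ops}) attain these
guarantees and need only the reduced density matrices as input. Optimality here
refers to the worst state with given mutual information and block dimension. A
particular state may have a stronger order parameter, and we have not optimized
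the numerical constants $7$ and $16$.

\end{document}
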